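\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{\mathbb{S}ec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}

\begin{document}

\title[Identifiability by counting lengths]{Identifiability of tensors and polynomials by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 14N20, 15A69}
\keywords{Identifiability, Catalecticants, Secant varieties, Hyperplane arrangements}

\begin{abstract}
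We give a short proof of the criterion of Laface, Massarenti and Rischter, which certifies the rank and the identifiability of a polynomial, or of a mixed tensor, by intersecting the image of a flattening with a secant variety. The proof needs no general position argument, and uses only the first of their two hypotheses. A tangent space computation then determines, for every rank, exactly when the criterion is effective. We also show that two conditions left implicit in the original statement cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a tensor $T$, written as a sum
\begin{equation}\label{dec}
T=U_1+\dots+U_h
\end{equation}
of rank one tensors. We call \eqref{dec} a \textit{decomposition of length} $h$. The least possible length is the \textit{rank} of $T$, and $T$ is \textit{$h$-identifiable} if all its decompositions of length $h$ have the same summands. A sufficient condition for $h$-identifiability is \textit{effective}, in the terminology of \cite{COV17}, if a general tensor of the form \eqref{dec} satisfies it.

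The best known conditions of this kind come from Kruskal's theorem \cite{Kr77}, \cite{COV17} and from catalecticants \cite{IK99}, \cite{MMS18}. A.~Laface, A.~Massarenti and R.~Rischter extended the latter as follows. Let $F\in K[x_0,\dots,x_n]_d$ be a sum of $h$ powers of linear forms, and let $0<s<d$. Write $H^s_{\partial F}$ for the projective span of the derivatives of order $s$ of $F$, write $\mathcal V^n_{d-s}$ for the Veronese variety, and set $N_s=\binom{n+s}{s}-1$. Their main result \cite[Theorem 3.7]{LMR21} asserts that $F$ has rank $h$ and is $h$-identifiable as soon as
\begin{itemize}
\item[(i)] the scheme $Z=H^s_{\partial F}\cap\Sec_{h-N_s}(\mathcal V^n_{d-s})$ is finite of degree $\binom{h}{N_s}$;
\item[(ii)] fewer than $\binom{h-1}{N_s}$ points of $H^s_{\partial F}$ lie on $\Sec_{h-N_s-1}(\mathcal V^n_{d-s})$;
\end{itemize}
and that this criterion is effective for $h\leq N_s+2$.

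Two conditions have to be made explicit. First, the derivatives must be linearly independent, that is $\dim H^s_{\partial F}=N_s$. This is used in \cite{LMR21} when points of $\PP^{N_s}$ are counted as points of $H^s_{\partial F}$, and the statement is false without it (Remark \ref{indep}). Second, the claim on effectiveness has exceptions, such as plane cubics with $s=1$, $h=4$. We list all of them in Proposition \ref{small}. With these necessary corrections we prove the whole theorem, without using (ii).

Here is the idea. A decomposition of $F$ gives $h$ hyperplanes in $H^s_{\partial F}$. At a point lying on $m$ of them, $Z$ has length at least $\binom{m}{N_s}$. Whatever the position of the hyperplanes, these lower bounds add up to at least $\binom{h}{N_s}$, so by (i) they are all equalities. Hence $Z$ records how many hyperplanes pass through each of its points, and a double count due to Kruskal recovers the hyperplanes from these numbers.

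Earlier arguments count points rather than lengths. The proof in \cite{LMR21} takes for granted that the $\binom{h}{N_s}$ intersection points of the hyperplanes are distinct, for every decomposition, and that they determine the hyperplanes. The second fact is treated in \cite[Lemma 3.4]{LMR21} for general hyperplanes only. For tensors with three factors the same configuration was studied by I.~Domanov and L.~De Lathauwer \cite{DL14}, and by A.~T.~Blomenhofer and B.~Lovitz in their proof of Kruskal's theorem \cite[Section 3]{BL26}, which is the closest complete argument we know. There a second rank locus, like the one in (ii), forces a competing decomposition into general position, and two combinatorial lemmas then recover the hyperplanes. An example in the same section shows that, without general position, the points do not suffice. Lengths remove the need both for general position and for the second secant variety.

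For effectiveness we replace the appeal to the Trisecant lemma in \cite{LMR21} by the computation of the rank of one differential, which is the same for all $h$. If $c$ is the codimension of $\Sec_{h-N_s}(\mathcal V^n_{d-s})$, the criterion turns out to be effective exactly when
$$c>N_s,\qquad\text{or}\qquad c=N_s\ \text{ and }\ \deg\Sec_{h-N_s}(\mathcal V^n_{d-s})=\binom{h}{N_s}.$$
For instance, for cubics this covers the entire range $n<h<\frac{4n+3-\sqrt{8n+1}}{2}$ in which the criterion was proposed. For Segre products of three factors, generic identifiability in the analogous range was obtained by a related dimension count in \cite{DL15}.

\subsection*{Organization of the paper}
Section \ref{Flat} fixes the notation. In Section \ref{Crit} we prove the criterion for polynomials, and in Section \ref{Eff} we settle its effectiveness. In Section \ref{Mix} we add the one step needed for mixed tensors.

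\section{Flattenings and secant varieties}\label{Flat}
The field $K$ is algebraically closed of characteristic zero; see Remark \ref{field} for other fields. Intersections with secant varieties are scheme-theoretic.

Let $V_1,\dots,V_p$ be vector spaces of finite dimension at least two, and let $\ud=(d_1,\dots,d_p)$ consist of positive integers. For a tuple $L=(l_1,\dots,l_p)$ of nonzero vectors $l_j\in V_j$ set
$$L^{\ud}=l_1^{d_1}\otimes\dots\otimes l_p^{d_p}\in\Sym^{d_1}V_1\otimes\dots\otimes\Sym^{d_p}V_p.$$
Fix a splitting $\ud=\ua+\ub$ into nonzero tuples of nonnegative integers, and set
$$V_A=\bigotimes_j\Sym^{a_j}V_j,\qquad V_B=\bigotimes_j\Sym^{b_j}V_j,\qquad N=\dim V_A-1\geq1.$$
The linear inclusion $L^{\ud}\mapsto L^{\ua}\otimes L^{\ub}$ turns a tensor $T$ into a linear map $\widetilde T:V_A^*\to V_B$, its \textit{flattening}. If $T=\sum_{i=1}^hL_i^{\ud}$ then
\begin{equation}\label{flat}
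\widetilde T(\xi)=\sum_{i=1}^h\alpha_i(\xi)L_i^{\ub},\qquad\text{where }\alpha_i(\xi)=\langle L_i^{\ua},\xi\rangle .
\end{equation}

Let $X\subset\PP(V_B)$ be the Segre-Veronese variety of the points $[L^{\ub}]$. Its secant variety $\Sec_j(X)$ is the closure of the union of the spans of $j$ points of $X$, and $\Sec_0(X)=\emptyset$. Throughout the paper $h>N$, and
$$k=h-N,\qquad H=\PP(\widetilde T(V_A^*)),\qquad Z=H\cap\Sec_k(X).$$
We study the condition
\begin{equation}\label{star}
\dim H=N,\qquad \dim Z=0,\qquad \deg Z=\binom hN.\tag{$\star$}
\end{equation}
When $\dim H=N$ we identify $H$ with $\PP(V_A^*)$ via $\widetilde T$. A decomposition then gives a list of hyperplanes $\Pi_i=\{\alpha_i=0\}\subset H$, possibly with repetitions. They have no common point, because $\widetilde T$ is injective. For a point or linear subspace $\Lambda\subset H$ we set
$$m(\Lambda)=\#\{i\mid\Lambda\subset\Pi_i\}.$$

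\begin{Remark}\label{sym}
Polynomials are the case $p=1$, $\ua=s$, $\ub=d-s$. Here $\xi$ is a form of degree $s$ in the operators $\partial/\partial x_j$, the number $\alpha_i(\xi)$ is its value at the coefficient vector of the linear form $L_i$, and $\xi$ applied to $F$ gives $\frac{d!}{(d-s)!}\widetilde F(\xi)$. So $N=N_s$, $H=H^s_{\partial F}$ and $X=\mathcal V^n_{d-s}$. The hyperplane $\Pi_i$ is the system of hypersurfaces of degree $s$ through the point $[L_i]$, and therefore it determines $[L_i]$.
\end{Remark}

\section{The generalized catalecticant criterion}\label{Crit}
We start with the length count.

\begin{Lemma}\label{len}
Let $T=\sum_{i=1}^hL_i^{\ud}$ satisfy \eqref{star}. Then $T$ has rank $h$, and
$$\length_xZ=\binom{m(x)}{N}\qquad\text{for all }x\in H.$$
\end{Lemma}
\begin{proof}
Suppose that $T$ has a shorter decomposition. Any $N-1$ of its hyperplanes contain a common line, along which at most $(h-1)-(N-1)=k$ terms of \eqref{flat} survive. This line lies in $Z$, which is impossible. So the rank is $h$.

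Let $f$ be a form vanishing on $\Sec_k(X)$. The polynomial $f(t_1L_1^{\ub}+\dots+t_hL_h^{\ub})$ vanishes on all coordinate subspaces of dimension $k$ of $K^h$, so each of its monomials involves at least $k+1$ different variables. Substitute $t_i=\alpha_i$, and take $x\in H$ with $m=m(x)\geq N$. Only $h-m$ of the $\alpha_i$ are nonzero at $x$, hence $f|_H$ vanishes at $x$ to order at least $k+1-(h-m)=m-N+1$. Therefore
$$\length_xZ\geq\dim_K\mathcal O_{H,x}/\mathfrak m_x^{m-N+1}=\binom mN.$$
The bound $\length_xZ\geq\binom mN$ is trivial for $m<N$. Since any $N$ hyperplanes of $H\cong\PP^N$ have a common point, we get
$$\binom hN=\sum_x\length_xZ\geq\sum_x\binom{m(x)}N\geq\binom hN,$$
and equality must hold at every point.
\end{proof}

The second ingredient is Kruskal's permutation lemma \cite{Kr77}. We include its proof, in the form given by J.~M.~Landsberg \cite{La09}.

\begin{Lemma}\label{perm}
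Let $\Pi_1,\dots,\Pi_h$ and $\Pi'_1,\dots,\Pi'_h$ be lists of hyperplanes in $\PP^N$, with counting functions $m$ and $m'$. Assume that $\bigcap_i\Pi_i=\emptyset$, and that $m(x)\leq m'(x)$ at all points where $m(x)\geq N$. Then the lists agree up to order.
\end{Lemma}
\begin{proof}
It suffices to show that $m(\Lambda)\leq m'(\Lambda)$ for every nonempty intersection $\Lambda$ of some of the $\Pi_i$, and then to take $\Lambda=\Pi_i$. We use induction on $\dim\Lambda$; for points this is the hypothesis. If $\dim\Lambda>0$, let $\Lambda_1,\dots,\Lambda_t$ be the distinct hyperplanes of $\Lambda$ cut by the $\Pi_i\not\supset\Lambda$. As $\bigcap_i\Pi_i=\emptyset$ we have $t\geq2$. A hyperplane not containing $\Lambda$ contains at most one $\Lambda_j$, and exactly one if it is among the $\Pi_i$. Hence
\[h+(t-1)m(\Lambda)=\sum_jm(\Lambda_j)\leq\sum_jm'(\Lambda_j)\leq h+(t-1)m'(\Lambda).\qedhere\]
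\end{proof}

\begin{thm}\label{main}
Let $F=\sum_{i=1}^hL_i^d\in K[x_0,\dots,x_n]_d$ have $\dim H^s_{\partial F}=N_s$. If the scheme $H^s_{\partial F}\cap\Sec_{h-N_s}(\mathcal V^n_{d-s})$ is finite of degree $\binom h{N_s}$, then the rank of $F$ is $h$ and $F$ is $h$-identifiable.
\end{thm}
\begin{proof}
By Lemma \ref{len} the rank is $h$, and two decompositions of length $h$ satisfy $\binom{m(x)}N=\binom{m'(x)}N$ for all $x$. Thus $m(x)=m'(x)$ whenever $m(x)\geq N$. By Lemma \ref{perm} they have the same hyperplanes, so by Remark \ref{sym} the second one reads $F=\sum_i\lambda_iL_i^d$. The $L_i^d$ are linearly independent since $h$ is the rank, and so all $\lambda_i=1$.
\end{proof}

\begin{Remark}\label{field}
Theorem \ref{main} holds over any field, with scalar coefficients allowed in the decompositions. Indeed, it is enough to prove it over the algebraic closure, and we used only \eqref{flat} and Remark \ref{sym}. These are valid unless $\frac{d!}{(d-s)!}=0$ in $K$, and in that case $H^s_{\partial F}$ is empty.
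\end{Remark}

\begin{Remark}\label{indep}
The hypothesis $\dim H^s_{\partial F}=N_s$ cannot be dropped, even if (ii) is assumed. Take $(n,d,s,h)=(2,13,7,36)$, so that $N_s=35$ and $k=1$. Let $\Gamma$ be the set of the $26$ integer points $(i,j)$ with $0\leq i,j\leq5$ and $i+j\leq6$, and let
$$F=\sum_{(i,j)\in\Gamma}L_{ij}^{13},\qquad L_{ij}=x_0+ix_1+jx_2.$$
No sextic passes through the $28$ integer points with $i,j\geq0$, $i+j\leq6$, since it would contain in turn the seven lines $j=0,\dots,6$. So the $L_{ij}^e$ are independent for each $e\geq6$, and $H^7_{\partial F}$ is the span of the $L_{ij}^6$. Its equations are the sextics through $\Gamma$. These form the pencil spanned by $\prod_{i=0}^5(y_1-iy_0)$ and $\prod_{j=0}^5(y_2-jy_0)$. Hence $Z$ consists of $36=\binom{36}{35}$ reduced points, and (i) holds. So does (ii), as $\Sec_0(X)=\emptyset$.

The rank of $F$ is at most $26$, and yet $F$ has a decomposition of length $36$: rewrite the sum of the four terms with $j=3$ in a basis of $14$ general powers of linear forms in $x_0+3x_2$ and $x_1$. The $36$ summands are even linearly independent, as one sees by applying $\partial/\partial x_2-3\,\partial/\partial x_0$ to a relation.
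\end{Remark}

\section{Effectiveness}\label{Eff}
Let $S_j\subset V_B$ be the affine cone over $\Sec_j(X)$, and set $\sigma_j=\dim S_j$. Let $\TT_L$ be the tangent space to $S_1$ at $L^{\ub}$. It is the image of the differential of $L\mapsto L^{\ub}$, and it contains $L^{\ub}$. Terracini's lemma \cite{Te11} states that, for general $L_1,\dots,L_j$, the cone $S_j$ is smooth at a general linear combination of the $L_i^{\ub}$, with tangent space $\TT_{L_1}+\dots+\TT_{L_j}$. The following consequence goes back to F.~Palatini, see \cite{Ad87}.

\begin{Lemma}\label{pal}
For all $j\geq1$ we have $\sigma_{j+1}\geq\min\{\sigma_j+2,\dim V_B\}$.
\end{Lemma}
\begin{proof}
Let $E=\TT_{L_1}+\dots+\TT_{L_j}$ with the $L_i$ general. If $E$ has codimension at most one the claim is clear, as $S_1$ spans $V_B$. Otherwise take independent linear forms $f,g$ vanishing on $E$. The function $f/g$ is not constant on $S_1$, so its differential at a general $L^{\ub}$ is nonzero. Then $f,g$ are independent on $\TT_L$, and $\dim(E+\TT_L)\geq\dim E+2$.
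\end{proof}

\begin{thm}\label{eff}
Let $c$ be the codimension of $\Sec_k(X)$ in $\PP(V_B)$. A general $T=\sum_{i=1}^hL_i^{\ud}$ satisfies \eqref{star} if and only if either $c>N$, or $c=N$ and $\deg\Sec_k(X)=\binom hN$. In these cases, for general $T$, the scheme $Z$ is reduced and $H\cap\Sec_{k-1}(X)=\emptyset$.
\end{thm}
\begin{proof}
If $c<N$ every $N$-plane meets $\Sec_k(X)$ in positive dimension. So let $c\geq N$, and take the $L_i$ general. Any $N+1$ of the $\alpha_i$ are independent. Hence there are $\binom hN$ points of $\PP(V_A^*)$ where $N$ of them vanish, which we call \textit{vertices}.

Consider a vertex $[\xi]$, say $\alpha_{k+1}(\xi)=\dots=\alpha_h(\xi)=0$. It does not depend on $L_1,\dots,L_k$, and these can be rescaled freely. So $\widetilde T(\xi)$ is a general point of $S_k$, with tangent space $E=\TT_{L_1}+\dots+\TT_{L_k}$. As $c\geq N$, the $N$ general tensors $L_{k+1}^{\ub},\dots,L_h^{\ub}$ are independent modulo $E$, and \eqref{flat} gives $\widetilde T^{-1}(E)=K\xi$. Thus $\widetilde T$ is injective, and $H$ meets $\Sec_k(X)$ at each vertex in an isolated reduced point, at which $\Sec_k(X)$ is smooth. No vertex lies on $\Sec_{k-1}(X)$, which is a proper subvariety of $\Sec_k(X)$ by Lemma \ref{pal}.

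At any other point exactly $k+j$ of the $\alpha_i$ are nonzero, with $1\leq j\leq N$. By symmetry we may assume that they are the first $k+j$. Let $\mathcal U$ be the open set of tuples $(L_1,\dots,L_h)$ for which any $N+1$ of the $\alpha_i$ are independent and $\sum_{i\leq k+j}\TT_{L_i}$ has dimension $\sigma_{k+j}$. The variety
$$\mathcal B=\{(L_1,\dots,L_h,\xi)\in\mathcal U\times V_A^*\mid\alpha_i(\xi)\neq0\text{ if and only if }i\leq k+j\}$$
is open in a vector bundle of rank $j+1$ over $\mathcal U$. Consider
$$\Phi:\mathcal B\to V_B,\qquad(L_1,\dots,L_h,\xi)\mapsto\widetilde T(\xi)=\sum_{i\leq k+j}\alpha_i(\xi)L_i^{\ub}.$$
Let $i\leq k+j$. Rescaling $L_i$ shows that the image of $d\Phi$ contains $L_i^{\ub}$. Moving $L_i$ arbitrarily then shows that it contains $\TT_{L_i}$, because $\alpha_i(\xi)\neq0$. So $d\Phi$ has rank at least $\sigma_{k+j}$ everywhere, and all fibers of $\Phi$ have codimension at least $\sigma_{k+j}$. By Lemma \ref{pal}, the codimension of $\Phi^{-1}(S_k)$ in $\mathcal B$ is then at least
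$$\sigma_{k+j}-\sigma_k\geq\min\{2j,c\}.$$
Hence, over a general point of $\mathcal U$, the points $[\xi]\in Z$ of this type form a set of dimension at most $j-\min\{2j,c\}$.

If $c>N$ this number is negative, and $Z$ consists of the vertices. If $c=N$ it is at most zero, so $Z$ is finite and B\'ezout's theorem applies, each vertex counting once. Either $Z$ consists of the vertices and $\deg Z=\deg\Sec_k(X)=\binom hN$, or there is a further point and both degrees exceed $\binom hN$.
\end{proof}

In particular, for general polynomials (ii) holds whenever \eqref{star} does. It remains to read off what Theorem \ref{eff} says in the range considered in \cite{LMR21}.

\begin{Proposition}\label{small}
For $N_s<h\leq N_s+2$ the criterion in Theorem \ref{main} is effective, with exactly the following exceptions:
\begin{itemize}
\item[-] $d\leq2s$;
\item[-] $h=N_s+2$, $n=1$ and $d\leq2s+2$;
\item[-] $h=N_s+2$, $n=2$ and $d=2s+1\leq7$.
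\end{itemize}
\end{Proposition}
\begin{proof}
Set $e=d-s$ and $\Delta=\binom{n+e}n-\binom{n+s}n$, so that $c-N=\Delta+1-\sigma_k$. This is negative for $e\leq s$. Let $e>s$, and note that $\Delta\geq\binom{n+e-1}e$.

If $k=1$ then $c-N=\Delta-n$. This is positive unless $n=1$ and $e=s+1$, in which case it is zero and $\deg X=s+1=\binom hN$.

If $k=2$ and $e=2$ then $\sigma_2=2n+1$ and $c-N=n(n-3)/2$. For $n=3$, the quadrics of rank at most two form a variety of degree $10=\binom53$.

If $k=2$ and $e\geq3$ then $\sigma_2=2n+2$ and $c-N=\Delta-2n-1$. This is positive for $n\geq3$, and for $n=2$, $e\geq s+2$. For $n=1$ it equals $e-s-3$, and when it vanishes $\deg\Sec_2(X)=\binom{e-1}2=\binom hN$. For $n=2$, $e=s+1$ it equals $s-3$, and when it vanishes the double point formula \cite[Theorem 9.3]{Fu98} gives $\deg\Sec_2(\mathcal V^2_4)=75\neq\binom{11}9$.
\end{proof}

\begin{Remark}
Take $s=1$. Since $\sigma_k\leq k(n+1)$, the criterion is effective for
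$$n<h<\frac{\binom{n+d-1}n+n^2}{n+1}.$$
For $d=3$ and $n<h\leq 2n+1$ we have $c=\binom{2n+2-h}2$, and $c>n$ becomes $h<\frac{4n+3-\sqrt{8n+1}}2$. These bounds appear in \cite[Remarks 3.2, 3.3]{LMR21} as restrictions on the method. The boundary case $(n,d,h)=(3,3,5)$ is Sylvester's pentahedral theorem.
\end{Remark}

\section{Mixed tensors}\label{Mix}
The mixed version of the criterion \cite[Theorem 7.2]{LMR21} requires the scheme $Z$ to consist of $\binom hN$ distinct points, which we understand to mean reduced points. Lemmas \ref{len} and \ref{perm} apply as they stand. However, $\Pi_i$ now determines only the factors of $L_i$ with $a_j>0$, and we must recover the others.

\begin{thm}\label{mixed}
Let $T=\sum_{i=1}^hL_i^{\ud}$ have a flattening for which $\dim H=N$ and $Z$ consists of $\binom hN$ reduced points. Then the rank of $T$ is $h$ and $T$ is $h$-identifiable. For a fixed flattening, this criterion is effective exactly in the cases of Theorem \ref{eff}.
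\end{thm}
\begin{proof}
The last claim is contained in Theorem \ref{eff}. By Lemma \ref{len} the rank is $h$ and $m(x)\leq N$ for all $x$, so any $N+1$ of the $\alpha_i$ are independent. By Lemmas \ref{len} and \ref{perm}, two decompositions of length $h$ can be written as
$$\widetilde T=\sum_{i=1}^h\alpha_i\otimes u_i=\sum_{i=1}^h\alpha_i\otimes v_i,\qquad u_i,v_i\in S_1\setminus\{0\}.$$
By symmetry it is enough to show that $u_1=v_1$.

Let $[\xi]$ be the point $\Pi_1\cap\dots\cap\Pi_N$, and let $E$ be the Zariski tangent space to $S_k$ at
$$\widetilde T(\xi)=\sum_{i>N}\alpha_i(\xi)u_i=\sum_{i>N}\alpha_i(\xi)v_i.$$
All coefficients here are nonzero, so $E$ contains the tangent spaces to $S_1$ at $u_i$ and $v_i$ for $i>N$. Choose $\eta$ with $\alpha_1(\eta)=1$ and $\alpha_i(\eta)=0$ for $1<i\leq N$. Then
\begin{equation}\label{eta}
\widetilde T(\eta)=u_1+\sum_{i>N}\alpha_i(\eta)u_i=v_1+\sum_{i>N}\alpha_i(\eta)v_i.
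\end{equation}
Since $[\xi]$ is a reduced point of $Z$ we have $\widetilde T(\eta)\notin E$. Hence $u_1\equiv v_1\not\equiv0$ modulo $E$, and it suffices to show that $u_1$ and $v_1$ are proportional.

If they are not, they have independent factors $l,l'\in V_j$ for some $j$ with $b_j>0$. Take $g\in\mathfrak{gl}(V_j)$ with $gl=l$ and $gl'=0$. Acting on $V_B$ as a derivation, $g$ sends each rank one tensor into the tangent space to $S_1$ at that tensor. Applying $g$ to \eqref{eta} we get $b_ju_1=gu_1\equiv gv_1=0$ modulo $E$, a contradiction.
\end{proof}

\begin{Remark}
Unlike in Theorem \ref{main}, reducedness is needed here. For
$$T=e_1\otimes(e_1\otimes e_1+e_2\otimes e_2)+e_2\otimes e_3\otimes e_3\in K^2\otimes K^3\otimes K^3,$$
with $V_A=K^2$ and $h=3$, the scheme $Z=\{\xi_1^2\xi_2=0\}\subset\PP^1$ has degree three. So \eqref{star} holds, but $T$ has infinitely many decompositions of length three.
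\end{Remark}

\end{document}
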